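\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\title[Griffiths' second inequality at low temperature]{On Griffiths' second inequality for the $O(N)$ model at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griffiths' second inequality says that products of scalar products of spins are positively correlated in a ferromagnet. It is classical for spins with one or two components, and Simon asked whether it holds for the Heisenberg model. We prove it for every number of components, every finite ferromagnet and every two such products, provided that the temperature is low enough. The threshold depends on these data, so the question at arbitrary temperature is not settled here. The covariance is either identically zero or asymptotic to $c\beta^{-k-1}$ with $c>0$, where $k$ is a distance defined by the Gaussian free field of the graph. The number $k$ can be arbitrarily large, so no fixed order of the low temperature expansion is sufficient. We obtain $c$ from a recursion in which every step is a sum of squares.
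\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph with couplings $J_e>0$ on its edges and let $N\geq 2$ be an integer. The {\bf $O(N)$ model} at inverse temperature $\beta$ is the distribution of unit vectors $\sigma_x\in\mathbb{R}^N$, $x\in V$, whose density relative to the uniform measure is proportional to $e^{\beta H}$, where
$$H=\sum_{xy\in E}J_{xy}\,\sigma_x\cdot\sigma_y .$$
We write $\langle\cdot\rangle$ and $\Cov$ for expectation and covariance in this model. A {\bf pair} consists of two distinct vertices, adjacent or not. A {\bf monomial} is a product of factors $\sigma_x\cdot\sigma_y$ over a nonempty finite list of pairs, with repetitions allowed.

\begin{question}\label{quest}
Is $\langle fg\rangle\geq\langle f\rangle\langle g\rangle$ for monomials $f$ and $g$?
\end{question}

When $g=\sigma_x\cdot\sigma_y$, this asks whether the derivative of $\langle f\rangle$ in $J_{xy}$ is nonnegative. For $N=1$ it is the second inequality of Griffiths, Kelly and Sherman \cite{Gr},\cite{KS}, and for $N=2$ it is a theorem of Ginibre \cite{Gi}. The case $N=3$ is one of Simon's problems in mathematical physics \cite{Si}. Sylvester \cite{Sy} showed that the stronger inequality on which Ginibre's proof rests does not extend to spins with more components. For $N=3,4$ there are inequalities for individual components of the spins, due to Dunlop \cite{Du} and to Kunz, Pfister and Vuillermot \cite{KPV} (see \cite{GM} for a recent application). They give opposite signs to the terms that make up $\Cov(f,g)$. The closest work to ours is by Abdesselam \cite{Ab}, who proved correlation inequalities for all $N$ in a limit of large exponents. In that limit the model is Gaussian and the inequalities become statements about determinants. Our main result is the following.

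\begin{theorem}\label{thm1}
For every $N\geq 2$, every $G$ and $J$, and all monomials $f,g$ there is a number $\beta_0$ such that $\langle fg\rangle\geq\langle f\rangle\langle g\rangle$ for all $\beta\geq\beta_0$. The inequality is strict for these $\beta$, unless $f$ and $g$ are independent for every $\beta$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} is a partial answer to question \ref{quest}. The number $\beta_0$ depends on $N,G,J,f,g$, and we claim no uniformity in the volume or in the couplings. A nonnegative external field in a fixed direction is covered, since it can be represented by one more vertex.
\end{remark}

The Gaussian limit alone does not give theorem \ref{thm1}, because the limiting covariance can vanish. To describe what happens then we regard $G$ as an electrical network. Let $(Lv)(z)=\sum_w J_{zw}(v(z)-v(w))$. We orient every pair arbitrarily. For $p=(x,y)$ put $\nabla_pv=v(x)-v(y)$, and let $v_p$ be the solution of $Lv_p=1_x-1_y$, which is unique up to an additive constant. The transfer impedance
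$$Y(p,q):=\nabla_q v_p$$
is symmetric in $p$ and $q$. It is the covariance of the increments of the Gaussian free field along $p$ and $q$.

A {\bf chain} of length $k\geq1$ is a sequence of pairs $e_0,e_1,\dots,e_k$ such that
\begin{enumerate}
\item $e_1,\dots,e_{k-1}$ are edges of $G$,
\item $Y(e_{i-1},e_i)\neq0$ for $1\leq i\leq k$.
\end{enumerate}
Let $k(f,g)$ be the smallest length of a chain from a pair of $g$ to a pair of $f$, and let $k(f,g)=\infty$ if there is no such chain.

\begin{theorem}\label{thm2}
Assume that $k=k(f,g)$ is finite. Then the limit
$$c(f,g):=\lim_{\beta\to\infty}\beta^{k+1}\Cov(f,g)$$
exists and
$$c(f,g)\ \geq\ \frac{N-1}{2^k}\sum\ \prod_{i=1}^{k-1}J_{e_i}\prod_{i=1}^{k}Y(e_{i-1},e_i)^2\ >\ 0,$$
where the sum runs over the chains of length $k$ from a pair of $g$ to a pair of $f$.
\end{theorem}

The case $k=1$ is the Gaussian one and reflects Rayleigh's monotonicity law. The two diagonals of a four cycle with equal couplings have $k=2$, and in section \ref{ex} we show that all larger values occur.

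The proof uses local Ward identities, as in Aizenman and Simon \cite{AS}. Integration by parts was used to obtain low temperature expansions for $N=2$ by Bricmont, Fontaine, Lebowitz, Lieb and Spencer \cite{BFLLS}. The additional ingredient here is a nested sequence of sets of vertices around $g$, defined by electrical currents. On each of these sets the leading effect of $f$ is a decrease of the covariance matrix of the Gaussian field in the positive semidefinite order. This property passes from each set to the next smaller one, at the cost of a factor $\beta^{-1}$.

\section{An integration by parts formula on the sphere}

For vectors $\pi_z$, $z\in V$, in a Euclidean space and for $p=(x,y)$ we write $\delta_p=\delta_{xy}=\pi_x-\pi_y$ and $t_p=t_{xy}=|\delta_p|^2$. Let $\cP^m$ be the space of homogeneous polynomials of degree $m$ in formal variables $t_{xy}=t_{yx}$, where $t_{xx}=0$. By polarization we regard every scalar product $\delta_p\cdot\delta_q$ as an element of $\cP^1$. Inside $\langle\cdot\rangle$ and $\Cov$ these polynomials are evaluated at the spins, for which $\sigma_x\cdot\sigma_y=1-t_{xy}/2$.

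We will also evaluate them at a Gaussian field. Fix a vertex $o$. Let $\E$ denote expectation for random vectors $\pi_z\in\mathbb{R}^{N-1}$ with $\pi_o=0$ and with density proportional to $\exp(-\frac12\sum_eJ_et_e)$. The law of the increments does not depend on $o$. We normalize all potentials by $v_p(o)=0$ and put
$$\partial_p=\sum_{z}v_p(z)\nabla_{\pi_z},\qquad \Delta_p=\partial_p\cdot\partial_p .$$
Gaussian integration by parts says that
\begin{equation}\label{gauss}
\E(\delta_p\cdot\Psi)=\E(\partial_p\cdot\Psi)
\end{equation}
for every polynomial $\Psi$ in $\pi$ with values in $\mathbb{R}^{N-1}$.

\begin{lemma}\label{laplace}
If $f$ is a monomial and $\Phi\in\cP^m$ then
$$\lim_{\beta\to\infty}\beta^{m+1}\Cov(1-f,\Phi)=\frac12\sum_{p}\E\,\Delta_p\Phi,$$
where $p$ runs over the pairs of $f$ with multiplicity.
\end{lemma}

\begin{proof}
By rotation invariance we may fix $\sigma_o$ at the north pole. Up to an additive constant we have $H=-\frac12\sum_eJ_et_e$. Since $G$ is connected, $\sum_eJ_et_e\geq c\sum_z|\sigma_z-\sigma_o|^2$ for some $c>0$. In particular, the event that some spin is outside a fixed small cap around $\sigma_o$ has exponentially small probability. In the cap we substitute
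$$\sigma_z=\bigl(\beta^{-1/2}\pi_z,\,(1-|\pi_z|^2/\beta)^{1/2}\bigr).$$
Dominated convergence gives $\beta^{r}\langle\Theta\rangle\to\E\Theta$ for every $r$ and every $\Theta\in\cP^r$.

Now $1-f$ is $\frac12\sum_pt_p$ plus terms of degree at least two. Thus the limit in the lemma is $\frac12\sum_p(\E(t_p\Phi)-\E t_p\,\E\Phi)$. Two applications of (\ref{gauss}) show that $\E(t_p\Phi)=\E t_p\,\E\Phi+\E\Delta_p\Phi$.
\end{proof}

Next we derive an exact version of (\ref{gauss}) for the spins. Fix two pairs $p$ and $q=(a,b)$ and write $v=v_p$. Define the polynomials
$$h_z=\tfrac12t_{zo},\qquad \ell_z=\tfrac12(t_{zb}-t_{za}),\qquad R_{zw}=h_z\ell_w-h_w\ell_z,$$
$$R=\sum_{e=(z,w)\in E}J_e\,Y(p,e)\,R_{zw}.$$
For $\Phi\in\cP^{m-1}$ let
\begin{align*}
A\Phi&=(N-1)Y(p,q)\Phi+2\sum_{(z,w)}(v(z)-v(w))\,(\delta_q\cdot\delta_{zw})\frac{\partial\Phi}{\partial t_{zw}},\\
B\Phi&=-(N-1)\bigl(v(a)h_a-v(b)h_b\bigr)\Phi+2\sum_{(z,w)}(v(z)-v(w))\,R_{zw}\frac{\partial\Phi}{\partial t_{zw}},
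\end{align*}
where each pair occurs once in the sums. The degrees of $A\Phi$, $B\Phi$ and $R\Phi$ are $m-1$, $m$ and $m+1$. On the Gaussian field we have $A\Phi=\partial_p\cdot(\delta_q\Phi)$.

\begin{lemma}\label{ward}
Assume that $Y(p,p')=0$ for every pair $p'$ of the monomial $f$. Then
$$\Cov\bigl(f,(\delta_p\cdot\delta_q)\Phi\bigr)=\beta^{-1}\Cov(f,A\Phi)+\beta^{-1}\Cov(f,B\Phi)-\Cov(f,R\Phi).$$
\end{lemma}

\begin{proof}
Let $D=(D_1,\dots,D_N)$, where
$$D_i=\sum_{z\neq o}v(z)\Bigl((\sigma_o\cdot\sigma_z)\frac{\partial}{\partial\sigma_z^i}-\sigma_z^i\ \sigma_o\cdot\nabla_{\sigma_z}\Bigr).$$
For fixed $\sigma_o$ the summand belonging to $z$ is an infinitesimal rotation of $\sigma_z$. Hence $D_i$ is tangent to the product of spheres and preserves the uniform measure. It follows that
\begin{equation}\label{ibp}
\langle D\cdot\Psi\rangle+\beta\langle\Psi\cdot DH\rangle=0
\end{equation}
for every smooth $\Psi$ with values in $\mathbb{R}^N$.

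On the spins we have $\sigma_o\cdot\sigma_z=1-h_z$ and $\sigma_z\cdot\delta_q=\ell_z$. Differentiation gives
\begin{align*}
D\cdot\sigma_z&=(N-1)v(z)(1-h_z),\\
D(\sigma_z\cdot\sigma_w)&=(v(z)-v(w))\bigl((1-h_z)\sigma_w-(1-h_w)\sigma_z\bigr).
\end{align*}
Both formulas also hold when one of the vertices is $o$, because $v(o)=0$. The second one shows that $Df=0$ and that
$$\delta_q\cdot Dt_{zw}=2(v(z)-v(w))(\delta_q\cdot\delta_{zw}+R_{zw}).$$
Therefore $D\cdot(\delta_q\Phi)=A\Phi+B\Phi$. Summation by parts on $G$ gives
\begin{equation}\label{sbp}
\sum_{e\in E}J_e\,Y(p,e)\,\nabla_eW=\nabla_pW
\end{equation}
for every scalar or vector valued function $W$ on $V$. Taking $W=\sigma$ we obtain $\delta_q\cdot DH=-\delta_p\cdot\delta_q-R$. Now (\ref{ibp}) with $\Psi=(f-\langle f\rangle)\Phi\,\delta_q$ is the statement of the lemma.
\end{proof}

\section{Clusters and the order of the covariance}

In this section $f$ and $g$ are monomials and $k=k(f,g)$ is finite. Let $\cE_0$ be the set of pairs of $g$ and let
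$$\cE_{j+1}=\cE_j\cup\{e\in E:\ Y(p,e)\neq0\text{ for some }p\in\cE_j\}.$$
We call the connected components of the graph $(V,\cE_j)$ the {\bf $j$-clusters}.

We will use a standard fact about currents. If $p=(x,y)$, then there are edges $e$ with $Y(p,e)\neq0$, and each of them lies on a path in $G$ from $x$ to $y$ along which $v_p$ strictly decreases. Indeed $v_p$ is not constant, a vertex other than $y$ that has a higher neighbor also has a lower one, and a vertex other than $x$ that has a lower neighbor also has a higher one.

\begin{lemma}\label{cluster}
Let $p$ be a pair inside a $j$-cluster and let $K$ be the $(j+1)$-cluster containing it. Then
\begin{enumerate}
\item every edge $e$ with $Y(p,e)\neq0$ belongs to $\cE_{j+1}$ and lies inside $K$,
\item $v_p$ is constant on each $(j+1)$-cluster other than $K$,
\item if $j\leq k-2$ then $Y(p,p')=0$ for every pair $p'$ of $f$.
\end{enumerate}
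\end{lemma}

\begin{proof}
The potential $v_p$ is a signed sum of the potentials of the pairs along a path in $(V,\cE_j)$. So we may assume that $p\in\cE_j$. The first statement then follows from the fact above, since all edges of a decreasing path belong to $\cE_{j+1}$.

The same fact shows that the two ends of a pair in $\cE_0$ are joined by edges of $G$ that belong to $\cE_1$. Hence every $(j+1)$-cluster induces a connected subgraph of $G$, and the second statement follows from the first. If the third statement failed then there would be a chain of length at most $j+1<k$ from a pair of $g$ to a pair of $f$.
\end{proof}

Let $\cP_j^m\subseteq\cP^m$ be spanned by the products of $m$ factors $\delta_p\cdot\delta_q$, where in each factor
\begin{enumerate}
\item each of $p$ and $q$ lies inside a $j$-cluster,
\item $p$ and $q$ lie inside the same $(j+1)$-cluster.
\end{enumerate}
Note that $\cP_j^m\subseteq\cP_{j+1}^m$ and that $\cP_j^0$ consists of the constants.

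\begin{lemma}\label{order}
If $0\leq j\leq k-1$ and $\Theta\in\cP_j^m$ then $\Cov(f,\Theta)=O(\beta^{-(m+k-j)})$.
\end{lemma}

\begin{proof}
For $j=k-1$ this follows from lemma \ref{laplace}, and for $m=0$ the covariance is zero. We use downward induction on $j$ and, for fixed $j\leq k-2$, upward induction on $m$.

It is enough to consider $\Theta=(\delta_p\cdot\delta_q)\Phi$, where $\delta_p\cdot\delta_q$ is a factor as above and $\Phi$ is a product of $m-1$ such factors. Let $K$ be the $(j+1)$-cluster containing $p$ and $q$, and choose $o\in K$. By the third statement of lemma \ref{cluster} we can apply lemma \ref{ward}.

The sums in the definitions of $A$ and $B$ are derivations. By the second statement of lemma \ref{cluster} they annihilate every factor of $\Phi$ that belongs to a cluster other than $K$. A factor $\delta_r\cdot\delta_s$ that belongs to $K$ is sent by the first derivation to
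$$Y(p,r)\,\delta_q\cdot\delta_s+Y(p,s)\,\delta_q\cdot\delta_r\ \in\ \cP^1_j.$$
It is sent by the second one to a linear combination of polynomials $R_{zw}$ with $z,w\in K$, and these lie in $\cP_{j+1}^2$. By the first statement of lemma \ref{cluster} we also have $R\in\cP_{j+1}^2$. Thus
$$A\Phi\in\cP_j^{m-1},\qquad B\Phi\in\cP_{j+1}^{m},\qquad R\Phi\in\cP_{j+1}^{m+1}.$$
By induction each of the three terms in lemma \ref{ward} is $O(\beta^{-(m+k-j)})$.
\end{proof}

\section{Sums of squares and the proof of theorem \ref{thm2}}

For an edge $e=(z,w)$ and a function $u:V\to\mathbb{R}$ let
$$\kappa_e(u)=(u(z)-u(w))^2+(N-2)\bigl(u(z)^2+u(w)^2\bigr).$$
The coefficient $N-2$ is the Ricci curvature of the sphere, familiar from Polyakov's computation of the spin stiffness \cite{Po}. The sign in theorem \ref{thm2} will come from the inequality $\kappa_e(u)\geq(\nabla_eu)^2$.

We first assume that $g$ has a single pair $q_0$ and that $k=k(f,g)$ is finite. By lemma \ref{cluster} and induction there is only one $j$-cluster with more than one vertex, which we denote by $S_j$. Then $\cP^m_j$ consists of the polynomials in $\cP^m$ that involve only vertices of $S_j$. We take $o$ to be an end of $q_0$, so that $o\in S_j$ for every $j$. Recall that all potentials vanish at $o$.

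We define nonnegative weights $a_{k-1},a_{k-2},\dots,a_0$ on pairs. Let $a_{k-1}(r)$ be one half of the multiplicity of $r$ in $f$. For $j\leq k-2$ let
\begin{equation}\label{rec}
a_j(e)=\frac{J_e}{2}\sum_r a_{j+1}(r)\,\kappa_e(v_r)\qquad\text{if }e\in E\cap\cE_{j+1},
\end{equation}
and let $a_j$ vanish on all other pairs.

\begin{lemma}\label{support}
If $0\leq j\leq k-2$ and $a_{j+1}(r)\neq0$ then $v_r$ vanishes on $S_j$.
\end{lemma}

\begin{proof}
For $j=k-2$ this follows from the third statement of lemma \ref{cluster} and the symmetry of $Y$. Assume that it holds for some $j\geq1$ and let $a_j(e)\neq0$. By (\ref{rec}) some function that vanishes on $S_j$ is nonzero at an end of the edge $e$. Hence $e\notin\cE_j$, and so $Y(p,e)=0$ for every $p\in\cE_{j-1}$. This means that $v_e$ is constant on $S_{j-1}$. The constant is zero since $o\in S_{j-1}$.
\end{proof}

\begin{lemma}\label{squares}
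Let $p$ and $q$ be pairs inside $S_j$, let $R$ be the corresponding polynomial and let $\Phi\in\cP_j^{m-1}$. If $v_r$ vanishes on $S_j$, then on the Gaussian field
$$\Delta_r(R\Phi)=-\sum_{e\in E}J_e\,\kappa_e(v_r)\,Y(p,e)\,(\delta_e\cdot\delta_q)\,\Phi .$$
\end{lemma}

\begin{proof}
Write $u_z=v_r(z)$, $q=(a,b)$ and $\bar\pi=(\pi_a+\pi_b)/2$. On the Gaussian field we have $h_z=|\pi_z|^2/2$ and $\ell_z=\delta_q\cdot(\pi_z-\bar\pi)$. Thus $R_{zw}=\delta_q\cdot\rho_{zw}$, where
$$\rho_{zw}=h_z(\pi_w-\bar\pi)-h_w(\pi_z-\bar\pi).$$
The operator $\partial_r$ does not involve the variables $\pi_z$ with $z\in S_j$, so it treats $\Phi$, $\delta_q$ and $\bar\pi$ as constants. Furthermore
$$\Delta_rh_z=(N-1)u_z^2,\qquad \Delta_r(h_z\pi_w)=(N-1)u_z^2\pi_w+2u_zu_w\pi_z .$$
Put $W(z)=u_z^2(\pi_z-\bar\pi)$. For $e=(z,w)$ we obtain
\begin{align*}
\Delta_r\rho_{zw}&=(N-1)\bigl(u_z^2(\pi_w-\bar\pi)-u_w^2(\pi_z-\bar\pi)\bigr)+2u_zu_w\delta_e\\
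&=(N-1)\nabla_eW-\bigl((N-1)(u_z^2+u_w^2)-2u_zu_w\bigr)\delta_e\\
&=(N-1)\nabla_eW-\kappa_e(v_r)\,\delta_e .
\end{align*}
We multiply by $J_eY(p,e)$ and sum over the edges. By (\ref{sbp}) the first term contributes $(N-1)\nabla_pW$. This is zero because $W$ vanishes on $S_j$.
\end{proof}

\begin{lemma}\label{leading}
If $0\leq j\leq k-1$ and $\Theta\in\cP_j^m$ then
$$\lim_{\beta\to\infty}\beta^{m+k-j}\Cov(1-f,\Theta)=\Lambda_j(\Theta):=\sum_ra_j(r)\,\E\,\Delta_r\Theta .$$
\end{lemma}

\begin{proof}
For $j=k-1$ this is lemma \ref{laplace}, and for $m=0$ both sides are zero. We use the same double induction as in lemma \ref{order}. Let $j\leq k-2$ and $\Theta=\delta_p\cdot\Psi$ with $\Psi=\delta_q\Phi$, where $p,q$ lie inside $S_j$ and $\Phi\in\cP_j^{m-1}$.

Since $o\in S_j$, the polynomial $B\Phi$ now involves only vertices of $S_j$. By lemma \ref{order} the term $\beta^{-1}\Cov(f,B\Phi)$ in lemma \ref{ward} is $O(\beta^{-(m+k-j+1)})$, so it does not affect the limit. The induction hypothesis applies to $A\Phi\in\cP_j^{m-1}$ and to $R\Phi\in\cP_{j+1}^{m+1}$. Hence the limit exists and is equal to
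$$\Lambda_j(A\Phi)-\Lambda_{j+1}(R\Phi).$$

We evaluate the second term by lemma \ref{squares}, which applies by lemma \ref{support}. Only edges in $\cE_{j+1}$ have $Y(p,e)\neq0$. So (\ref{rec}) and (\ref{gauss}) give
\begin{align*}
-\Lambda_{j+1}(R\Phi)&=2\sum_ea_j(e)\,Y(p,e)\,\E(\delta_e\cdot\Psi)\\
&=2\sum_ea_j(e)\,Y(p,e)\,\E(\partial_e\cdot\Psi).
\end{align*}
On the other hand, the product rule gives
$$\Delta_e\Theta=\delta_p\cdot\Delta_e\Psi+2Y(p,e)\,\partial_e\cdot\Psi.$$
By (\ref{gauss}), and since $\partial_p$ commutes with $\Delta_e$, the expectation of the first summand is $\E\,\Delta_e(\partial_p\cdot\Psi)=\E\,\Delta_eA\Phi$. Summing with the weights $a_j(e)$ we conclude that $\Lambda_j(\Theta)=\Lambda_j(A\Phi)-\Lambda_{j+1}(R\Phi)$.
\end{proof}

Now we can prove theorem \ref{thm2}. If $g$ has the single pair $q_0$ then $\Cov(f,g)=\frac12\Cov(1-f,t_{q_0})$. Since $\Delta_rt_{q_0}=2(N-1)Y(q_0,r)^2$, lemma \ref{leading} with $j=0$ and $m=1$ gives
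\begin{equation}\label{coef}
c(f,g)=(N-1)\sum_ra_0(r)\,Y(q_0,r)^2 .
\end{equation}
In a chain $q_0=e_0,e_1,\dots,e_k$ we have $e_i\in E\cap\cE_i$ for $1\leq i\leq k-1$. Since $N\geq2$, it follows from (\ref{rec}) that
$$a_{i-1}(e_i)\geq\frac{J_{e_i}}{2}\sum_ra_i(r)\,Y(e_i,r)^2 .$$
We substitute these inequalities into (\ref{coef}) one after the other and use that $a_{k-1}\geq\frac12$ on the pairs of $f$. This gives the lower bound in the theorem.

For a general monomial $g=\prod_{i=1}^ng_i$ with $g_i=1-t_{q_i}/2$, the difference $g-\sum_ig_i$ is a constant plus elements of the spaces $\cP_0^m$ with $m\geq2$. Lemma \ref{order}, applied with the clusters of $g$, shows that
$$\Cov(f,g)=\sum_{i=1}^n\Cov(f,g_i)+O(\beta^{-k-2}),$$
where $k=k(f,g)=\min_ik(f,g_i)$. The terms with $k<k(f,g_i)<\infty$ are $O(\beta^{-k-2})$ by the case already proved. The terms with $k(f,g_i)=\infty$ vanish by lemma \ref{indep} below. Adding the limits and the lower bounds of the remaining terms completes the proof.

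\section{Blocks and the proof of theorem \ref{thm1}}

Theorem \ref{thm1} follows from theorem \ref{thm2} and the next lemma, whose proof does not use the previous section.

\begin{lemma}\label{indep}
If $k(f,g)=\infty$ then $f$ and $g$ are independent for every $\beta$.
\end{lemma}

\begin{proof}
Let $E_1$ be the set of edges that can be reached by a chain from a pair of $g$, and let $E_2=E\setminus E_1$. Then $Y(e,e')=0$ whenever $e\in E_1$ and $e'\in E_2$.

We claim that every cycle $C$ of $G$ lies in $E_1$ or in $E_2$. Orient the edges of $C$ cyclically, so that $\sum_{e\in C}v_e$ is constant. The function $w=\sum_{e\in C\cap E_1}v_e$ has zero gradient on $E_2$. Up to a constant it is equal to $-\sum_{e\in C\cap E_2}v_e$, so it also has zero gradient on $E_1$. Hence $Lw=0$. This says that $C\cap E_1$ has as many incoming as outgoing edges at every vertex, which proves the claim. It follows that every block of $G$ (a bridge or a maximal $2$-connected subgraph) lies in $E_1$ or in $E_2$.

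All paths between the two ends of a pair $p$ use edges from the same set of blocks. We call these the blocks of $p$. By considering a path along which $v_p$ strictly decreases we see that each of them contains an edge $e$ with $Y(p,e)\neq0$. Thus the blocks of the pairs of $g$ lie in $E_1$. Since $k(f,g)=\infty$, the blocks of the pairs of $f$ lie in $E_2$.

Fix a root $o$ and a unit vector $\eta$. For every unit vector $s$ choose measurably a rotation $Q(s)$ with $Q(s)\eta=s$. For a block $b$ let $z_b$ be its vertex nearest to $o$. Let $\tau^b$ be a sample of the model on $b$ alone with the spin at $z_b$ fixed to $\eta$, and let $U_o$ be a uniform random rotation. We take all of these to be independent. Define recursively
$$U_x=U_{z_b}\,Q(\tau^b_x)\qquad\text{for every vertex }x\neq z_b\text{ of }b.$$
The density of the model is a product of rotation invariant factors, one for each block. In particular the integral of such a factor over the spins other than $\sigma_{z_b}$ does not depend on $\sigma_{z_b}$. Therefore the vectors $\sigma_x=U_x\eta$ have the law of the model on $G$.

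For a pair $p=(x,y)$ the matrix $U_x^{-1}U_y$, and hence $\sigma_x\cdot\sigma_y$, depends only on the samples $\tau^b$ of the blocks of $p$. So $f$ and $g$ are functions of disjoint families of independent random variables.
\end{proof}

\section{A chain of balanced bridges}\label{ex}

Formulas (\ref{rec}) and (\ref{coef}) give an algorithm for the leading coefficient. We carry it out for a family of graphs in which $k$ is unbounded.

Let $n\geq1$, let $V$ be the union of disjoint pairs $p_0,p_1,\dots,p_n$, and let $F_i$ be the set of all four edges between $p_{i-1}$ and $p_i$. Let $E=F_1\cup\dots\cup F_n$, with all couplings equal to $1$. Let $g$ and $f$ be the scalar products of the two spins in $p_0$ and in $p_n$, respectively.

If $p_i=(x,y)$ then $1_x-1_y$ is an eigenvector of $L$. The eigenvalue is $2$ for $i\in\{0,n\}$ and $4$ otherwise. Thus $Y(p_0,e)^2=1/4$ for $e\in F_1$ and $Y(p_0,e)=0$ for all other edges, and the same holds for $p_n$ and $F_n$. We also have $Y(p_0,p_n)=0$.

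The potential of an edge in $F_i$ is a sum of two parts. One is constant on every $p_j$ and jumps only between $p_{i-1}$ and $p_i$. The other is a combination of the eigenvectors at $p_{i-1}$ and $p_i$, and it takes the values $\pm1/8$ on each of these two pairs that is not $p_0$ or $p_n$. So the gradient of this potential is nonzero on $F_{i-1}$ and $F_{i+1}$, and it vanishes on $F_j$ if $|i-j|\geq2$. It follows that $k(f,g)=n+1$.

In (\ref{rec}) the weight $a_{n-1}$ is supported on $F_n$ and has total mass $(N-1)/4$. Every further step moves the weight to the previous set of four edges and multiplies its total mass by $4\cdot\frac12\cdot\frac{N-1}{64}$. By (\ref{coef}) we obtain
$$\Cov(f,g)=(1+o(1))\,\frac{(N-1)^2}{16}\Bigl(\frac{N-1}{32}\Bigr)^{n-1}\beta^{-n-2}.$$

\end{document}
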